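\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\St}{St}

\begin{document}
\title[Fixed rings and the Steinberg point]{Fixed rings of enveloping algebras and the Steinberg point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tikaradze proved that a complex semisimple Lie algebra $\g$ and a finite group $W$ of automorphisms of $U(\g)$ can be recovered from the derived category of $U(\g)^W$. We give a simpler proof. After reduction modulo a large prime, we read off both $\g$ and $W$ at a single smooth point of the Zassenhaus variety, the one given by the Steinberg module. We need neither a description of the center of the enveloping algebra nor the fundamental group of its smooth locus.
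\end{abstract}

\maketitle

\section{Introduction}

Let a finite group $W$ act faithfully on the enveloping algebra of a complex semisimple Lie algebra $\g$. How much of this data does the fixed ring remember? Alev and Polo \cite{AP} found that $U(\g)^W$ is an enveloping algebra only when $W=1$. Caldero \cite{C} recovered $\g$ from $U(\g)^W$. For groups of adjoint automorphisms he recovered the group algebra of $W$ as well, and for subgroups of $PSL_2$ the group itself. The complete answer is due to Tikaradze \cite{T2}.

\begin{theorem}\label{main}
Suppose that $U(\g)^W$ is derived equivalent to $U(\g')^{W'}$, where $\g,\g'$ are complex semisimple Lie algebras and $W,W'$ are finite groups of $\CC$-algebra automorphisms of $U(\g),U(\g')$. Then $\g\cong\g'$ and $W\cong W'$.
\end{theorem}

The proof in \cite{T2} passes to the center $Z$ of the enveloping algebra in characteristic $p\gg0$ and studies $\Spec Z$ globally. It uses Veldkamp's description of $Z$ and Tange's birational parametrization \cite{Ta} to rule out coverings of the smooth locus. It controls fixed loci by the symplectic geometry of the central quotients and a faithfulness theorem from \cite{T1}. The derived equivalence is descended to a finitely generated ring and exploited through Hochschild cohomology.

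Our proof needs none of these ingredients. It rests on the following local statement about Poisson algebras over $k=\overline{\mathbb F}_p$. By a \emph{reflection} of a commutative domain we mean a nontrivial automorphism that acts trivially modulo some prime of height one. Note that if a maximal ideal $\m$ of a Poisson algebra $Z$ contains $\{Z,Z\}$, then $\{\m^i,\m^j\}\subset\m^{i+j-1}$, and $\m/\m^2$ is a Lie algebra.

\begin{prop}\label{local}
Let $Z,Z'$ be finitely generated Poisson domains over $k$. Let $W,W'$ be finite groups of Poisson automorphisms of $Z,Z'$, of order prime to $p$, such that $Z^W\cong Z'^{W'}$ as Poisson $k$-algebras. Assume that
\begin{enumerate}
\item[(a)] $W$ fixes a maximal ideal $\m\supset\{Z,Z\}$, and $Z_\m$ is regular;
\item[(b)] $W'$ contains no reflections;
\item[(c)] $Z'$ contains a Lie subalgebra $\lf'$ of dimension $\dim Z'$ which is a direct sum of nonabelian simple Lie algebras.
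\end{enumerate}
Then $\lf'\cong\m/\m^2$, and $W$ is isomorphic to a subgroup of $W'$.
\end{prop}

We take for $\m$ the central annihilator of the Steinberg module. The same point gives (b): a reflecting divisor would have to pass through it, and would produce a one-dimensional ideal of $\g$ modulo $p$. The derived equivalence is used only once, over $\CC$, to place the two fixed rings in a common skew field.

Several ideas are borrowed. Reduction modulo $p$ with its Poisson bracket, which goes back to \cite{KR,BK}, and the appeal to purity are the strategy of \cite{T2}. The first part of Lemma \ref{center} and the uniqueness of the extended bracket in the proof of Proposition \ref{local} are also arguments from there. The Lie algebra $\m/\m^2$ is used, at other points $\m$, in \cite{T1,T2}. Recovering a finite group from a quotient singularity is classical \cite{P}. We do not treat the companion theorem of \cite{T2} on differential operators.

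Throughout, derived equivalences are $\CC$-linear.\footnote{This is no restriction. Any derived equivalence induces an isomorphism of centers. As the units of both rings are scalars, this isomorphism restricts to an automorphism of $\CC$. Twisting $W'$ by that automorphism, using a rational form of $\g'$, reduces to the linear case.} For a commutative ring $S$, we write $\g_S$ for the $S$-form of $\g$ given by a Chevalley basis. The prime $p$ is always large; in particular $\g_k$ is a direct sum of nonabelian simple Lie algebras. We put $U=U(\g_k)$ and denote its center by $Z$. Primed letters refer to $\g'$. Let $O$ be the ring of Witt vectors of $k$. The $k$-bilinear Poisson bracket on $Z$ is given by
$$\{y,z\}=\tfrac1p[\tilde y,\tilde z]\bmod p,$$
where $\tilde y,\tilde z\in U(\g_O)$ are arbitrary lifts. It is preserved by automorphisms of $U(\g_O)$.

\section{Fixed rings and their centers}

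We use two standard facts about fixed rings. If a finite group of invertible order acts on a Noetherian ring, then the fixed ring is Noetherian, and the whole ring is a finitely generated module over it on either side \cite[Corollaries 1.12 and 5.9]{M}.

We also use two facts about Gelfand--Kirillov dimension \cite[Proposition 5.1, Corollary 5.4]{KL}. Over a Noetherian domain $A$ with $\GK A<\infty$, a finitely generated module is torsion if and only if its dimension is less than $\GK A$. A bimodule that is finitely generated on each side has the same dimension on each side.

\begin{lemma}\label{orders}
Let $A,A'$ be derived equivalent Noetherian $\CC$-domains of finite Gelfand--Kirillov dimension, with skew fields of fractions $Q,Q'$. Then $Q'$ can be identified with $Q$ over $\CC$ so that $Q$ contains an $A'$-$A$-subbimodule $M\ni1$ that is finitely generated on each side.
\end{lemma}

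\begin{proof}
By Rickard's theorem \cite{R}, there are complexes of bimodules $X,Y$, perfect on each side, with $X\otimes^L_AY\cong A'$ and $Y\otimes^L_{A'}X\cong A$. Their total cohomologies $H(X),H(Y)$ are finitely generated on each side. As $Y\otimes^L_{A'}X\otimes_AQ\cong Q$, the $A$-module $H(X)$ is not torsion. Hence $\GK A\le\GK A'$, and by symmetry equality holds.

The left and right torsion submodules of $H(X)$ are subbimodules, so by the facts above they coincide. Thus nonzero elements of $A'$ act injectively, hence bijectively, on the finite-dimensional $Q$-space $H(X)\otimes_AQ$. The same holds with the sides exchanged, so
$$E:=H(X)\otimes_AQ=Q'\otimes_{A'}H(X)\otimes_AQ=Q'\otimes_{A'}H(X).$$
In particular $X\otimes_AQ$ is quasi-isomorphic to the complex of $Q'$-spaces $Q'\otimes_{A'}X\otimes_AQ$. Taking cohomology in $Y\otimes^L_{A'}X\otimes_AQ\cong Q$ now gives $(H(Y)\otimes_{A'}Q')\otimes_{Q'}E\cong Q$. So $E$ has dimension one over $Q$, and symmetrically over $Q'$.

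Let $M$ be the image of $H(X)$ in $E$, and choose $0\ne m\in M$. Identify $Q'$, $E$ and $Q$ by the bijections $q'\mapsto q'm$ and $q\mapsto mq$.
\end{proof}

By Zassenhaus \cite{Z}, $Z$ is a finitely generated normal domain and $U$ is a finite $Z$-module. So $D=U\otimes_ZK$ is a central division algebra over $K=\Frac Z$.

\begin{lemma}\label{center}
A finite group $W\subset\Aut_k(U)$ of order prime to $p$ acts faithfully on $Z$. If $z$ is central in $\Frac(U^W)$, and some $0\neq a\in U$ satisfies $az^n\in U$ for all $n\ge0$, then $z\in Z^W$.
\end{lemma}

\begin{proof}
Let $w\in W$ act trivially on $Z$. By the Skolem--Noether theorem there is $0\ne s\in U$ with $w(u)s=su$ for all $u\in U$. If $u$ is an eigenvector of $w$, comparing symbols in the domain $\Sym\g_k$ shows that its eigenvalue is $1$. As $w$ is diagonalizable, $w=1$.

Every element of $D$ has a denominator in $Z^W$, so $\Frac(U^W)=D^W$. Since $W$ is faithful on $K$, Galois descent gives $D=K\cdot D^W$. Hence $z\in K^W$. Finally, $Z[z]$ lies in the finite $Z$-module $a^{-1}U$, so $z\in Z$ by normality.
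\end{proof}

\begin{prop}\label{reduction}
Under the hypothesis of Theorem \ref{main}, for all large $p$ the groups $W,W'$ act on $U,U'$, inducing faithful Poisson actions on $Z,Z'$, and $Z^W\cong Z'^{W'}$ as Poisson $k$-algebras.
\end{prop}

\begin{proof}
Apply Lemma \ref{orders} to $A=U(\g)^W$ and $A'=U(\g')^{W'}$. Choose a finitely generated ring $S\subset\CC$ over which both actions are defined and in which $|W||W'|$ is invertible. Inverting finitely many matrix coefficients, we may assume that the actions stay faithful over every residue field of $S$. For $S\subset T\subset\CC$, put $A_T=U(\g_T)^W$ and $A'_T=U(\g'_T)^{W'}$.

The $U(\g')$-$A$-bimodule $U(\g')\otimes_{A'}M$ is finitely generated over $A$, say by $n_1=1\otimes1,n_2,\dots,n_r$. Averaging over $W'$ in the first factor defines a right $A$-linear map $\epsilon$ from it to $M$. Choose $0\ne a\in A$ with all $a\epsilon(n_i)\in A$. Enlarge $S$ so that these elements lie in $A_S$ and $\sum n_iA_S$ is stable under the Chevalley basis of $\g'$. Then $U(\g'_T)\otimes1\subset\sum n_iA_T$ for every $T\supset S$. Applying $\epsilon$ gives the first of the inclusions
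\begin{equation}\label{comm}
aA'_T\subset A_T,\qquad A_Ta'\subset A'_T.
\end{equation}
The second, with some $0\ne a'\in A'_S$, is obtained in the same way from $M\otimes_AU(\g)$.

For large $p$ we may arrange that $S\subset O\subset\CC$, by the argument of \cite{Ca}. Indeed, after a localization $S$ is \'etale over some $\mathbb Z[t_1,\dots,t_n]$. For large $p$ there is a homomorphism $S\to k$. Lift the images of the $t_i$ to algebraically independent elements of $O$. Hensel's lemma then gives an embedding $S\to O$. As $O$ has the cardinality of the continuum, the inclusion $S\subset\CC$ extends to an embedding of $O$. Thus $W,W'$ act on $U,U'$, and their Poisson actions on $Z,Z'$ are faithful by Lemma \ref{center}.

The rings $A_O/pA_O=U^W$ and $A'_O/pA'_O=U'^{W'}$ are domains. So the $p$-adic orders on $A_O$ and $A'_O$ are valuations $v$ and $v'$. They extend to the skew fields of fractions, which coincide by \eqref{comm}. We claim that $v=v'$. For $0\ne x\in A'_O$ we have $v(a)+nv(x)\ge0$ for all $n$, so $v(x)\ge0$. Dividing $x$ by a power of $p$, we see that $v\ge v'$ on $A'_O$. Symmetrically $v'\ge v$ on $A_O$. Applying the latter to $ax^n$ and letting $n$ grow gives $v'(x)\ge v(x)$, which proves the claim.

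Let $V$ be the valuation ring. Dividing $a,a'$ by powers of $p$, we may assume that their images $\bar a,\bar a'$ in the skew field $V/pV$ are nonzero, while \eqref{comm} still holds for $T=O$. Then, inside $V/pV$,
$$\bar a\,U'^{W'}\subset U^W,\qquad U^W\bar a'\subset U'^{W'}.$$
So $U^W$ and $U'^{W'}$ have the same skew field of fractions $F$, and Lemma \ref{center} shows that $Z^W=Z'^{W'}$.

To compare the brackets, lift $y,z\in Z^W$ to $y_1,z_1\in A_O$ and to $y_2,z_2\in A'_O$. Write $y_1-y_2=p\eta$ and $z_1-z_2=p\theta$ with $\eta,\theta\in V$. By \eqref{comm}, $a\eta$ and $a\theta$ lie in $A_O$, so the residues of $\eta,\theta$ lie in $F$. Since $y,z$ are central in $F$,
$$[y_1,z_1]-[y_2,z_2]=p[\eta,z_1]+p[y_2,\theta]\in p^2V.$$
Hence the two brackets agree.
\end{proof}

\section{The center of $U(\g_k)$ at the Steinberg point}

Let $\lf\subset Z$ be the $k$-span of the elements $x^p-x^{[p]}$, $x\in\g_{\mathbb F_p}$. It generates the $p$-center $Z_p=\Sym\lf$, over which $U$ is free of rank $p^{\dim\g}$. In particular $\dim Z=\dim\g$. The Kac--Radul formula \cite{KR}
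$$\{x^p-x^{[p]},\,y^p-y^{[p]}\}=-\big([x,y]^p-[x,y]^{[p]}\big),\qquad x,y\in\g_{\mathbb F_p},$$
says that $\lf$ is a Lie subalgebra of $Z$ isomorphic to $\g_k$.

The simple modules of the restricted enveloping algebra $\mathfrak u=U/\lf U$ are the modules $L(\lambda)$ with $\lambda$ a restricted dominant weight. The Steinberg module $\St=L((p-1)\rho)$ is projective and injective over $\mathfrak u$, and its dimension is given by Weyl's formula \cite[II.3.15, II.3.18, II.10.2]{J}. That formula bounds every $\dim L(\lambda)$, so all other simple $\mathfrak u$-modules have smaller dimension.

Let $\m\subset Z$ be the annihilator of $\St$. The regularity of $Z_\m$ is well known (see \cite{BG}), but the direct proof is short.

\begin{lemma}\label{steinberg}
The ring $Z_\m$ is regular, $\{Z,Z\}\subset\m$, and $\lf\to\m/\m^2$ is an isomorphism of Lie algebras. Every $k$-automorphism of $U$ that preserves the bracket of $Z$ fixes $\m$.
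\end{lemma}

\begin{proof}
Let $R=k[[\lf]]$ be the completion of $Z_p$ at the ideal $(\lf)$, and put $\widehat U=U\otimes_{Z_p}R$. Being simple, projective and injective, $\St$ gives a direct factor $\End_k(\St)$ of $\mathfrak u$. Lift the corresponding central idempotent to an idempotent $e\in\widehat U$. By Nakayama's lemma $e\widehat U(1-e)=(1-e)\widehat Ue=0$, so $e$ is central. The algebra $e\widehat U$ is finite free over $R$ and reduces to a matrix algebra. Hence it is a matrix algebra over $R$, with center $R$.

On the other hand, by flatness the center of $\widehat U$ is $Z\otimes_{Z_p}R$. This is the product of the completions of $Z$ at the maximal ideals containing $\lf$. The factor cut out by $e$ acts nontrivially on $\St$, so $R\cong\widehat{Z_\m}$. Thus $Z_\m$ is regular and $Z=k\oplus\lf\oplus\m^2$. The latter gives $\{Z,Z\}\subset\m$ and $\lf\cong\m/\m^2$.

An automorphism $w$ as in the statement preserves the span of $\{Z,Z\}$. This span annihilates $\St$ and contains $\{\lf,\lf\}=\lf$. So the twist of $\St$ by $w$ is again a simple $\mathfrak u$-module. Having the same dimension, it is isomorphic to $\St$. Hence $w(\m)=\m$.
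\end{proof}

\section{Proofs}

We use the Zariski--Nagata purity theorem \cite[X, Corollaire 3.3]{SGA} in the following form.

\begin{theorem}\label{purity}
Let $R$ be a complete regular local ring with algebraically closed residue field. If the complement of an open set $\Omega\subset\Spec R$ has codimension at least two, then every finite \'etale covering of $\Omega$ is trivial.
\end{theorem}

We also need a familiar remark.

\begin{lemma}\label{tame}
Let $\sigma$ be a $k$-automorphism, of finite order prime to $p$, of a Noetherian local $k$-algebra $(B,\mathfrak n)$. If $\sigma$ is trivial on $B/\mathfrak n$ and on $\mathfrak n/\mathfrak n^2$, then $\sigma=1$.
\end{lemma}

\begin{proof}
The automorphism $\sigma$ is diagonalizable and trivial on every $\mathfrak n^i/\mathfrak n^{i+1}$. Since $\bigcap\mathfrak n^i=0$, all its eigenvalues equal $1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
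Put $C=Z^W=Z'^{W'}$. Let $R$ be the completion of $Z$ at $\m$, with maximal ideal $\widehat\m$. The bracket and the action of $W$ extend to $R$ by continuity.

By (b), the map $\Spec Z'\to\Spec C$ is \'etale outside a closed subset of $\Spec C$ of codimension at least two. As $C\subset Z$ is finite and $Z\to R$ is flat, the preimage of this subset in $\Spec R$ also has codimension at least two. Let $\Omega$ be its complement. By Theorem \ref{purity}, the pullback of $\Spec Z'$ to $\Omega$ has a section. This gives a homomorphism of $C$-algebras
$$\iota:Z'\longrightarrow\Gamma(\Omega,\mathcal O)=R.$$
It is injective, because $Z'$ is a domain integral over $C$ and $C\subset R$.

The extension $\Frac Z'/\Frac C$ is Galois with group $W'$. In particular it is separable, so a derivation $Z'\to R$ that vanishes on $C$ is zero. The expression $\iota\{x,y\}-\{\iota x,\iota y\}$ is a derivation in each variable and vanishes on $C\times C$. Treating one variable at a time, we see that $\iota$ is Poisson.

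Now $\iota(\lf')=\{\iota(\lf'),\iota(\lf')\}\subset\widehat\m$, so we get a Lie algebra map $\lf'\to\m/\m^2$. Its kernel $\mathfrak s$ is an ideal of $\lf'$, hence is perfect. From $\iota(\mathfrak s)\subset\widehat\m^2$ and $\{\widehat\m^n,\widehat\m^n\}\subset\widehat\m^{2n-1}$ we get $\iota(\mathfrak s)\subset\bigcap\widehat\m^n=0$. So the map is injective. It is bijective, since $\dim\lf'=\dim C=\dim\m/\m^2$.

Finally, any two $C$-embeddings of $Z'$ in $R$ differ by a unique element of the Galois group $W'$. So the rule $w\circ\iota=\iota\circ\phi(w)$ defines a homomorphism $\phi:W\to W'$. An element of its kernel fixes $\iota(\lf')$ pointwise, and so acts trivially on $\m/\m^2$. By Lemma \ref{tame} it is the identity.
\end{proof}

We return to the center $Z$ of $U=U(\g_k)$ and verify condition (b). The next lemma is a weak form of the factoriality of $Z$, which is proved in \cite{Ta}. The weak form follows from the classical argument with finite free resolutions.

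\begin{lemma}\label{class}
For every height one prime $\p\subset Z$, the divisor $q\p$ is principal for some power $q$ of $p$.
\end{lemma}

\begin{proof}
There is an additive function $c$ from finite $Z$-modules to the divisor class group of $Z$, whose value on a torsion module $N$ is the class of $\sum_{\operatorname{ht}\mathfrak q=1}\operatorname{length}(N_{\mathfrak q})\,\mathfrak q$ \cite[VII, \S4.7]{B}. Since $\operatorname{gr}U$ is a polynomial ring, $U/\p U$ has a finite resolution by free $U$-modules of finite rank. The alternating sum of these ranks is zero, because $U/\p U$ is $Z$-torsion. Hence $c(U/\p U)=0$.

On the other hand, $U_\p$ is free of rank $q=\dim_KD$ over the discrete valuation ring $Z_\p$. So $c(U/\p U)$ is the class of $q\p$. The number $q$ divides $p^{\dim\g}$, the rank of $U$ over $Z_p$.
\end{proof}

\begin{lemma}\label{reflection}
A $k$-automorphism $\sigma$ of $U$ that has finite order prime to $p$ and preserves the bracket does not act on $Z$ as a reflection.
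\end{lemma}

\begin{proof}
Suppose that $\sigma$ is nontrivial on $Z$ but trivial on $Z/\p$, where $\p$ has height one. By Lemma \ref{tame}, it acts on the line $\p Z_\p/\p^2Z_\p$ by a root of unity $\zeta\ne1$. Let $f\in Z$ have divisor $q\p$, as in Lemma \ref{class}. The units of $U$ are scalars, so $\sigma(f)$ is a scalar multiple of $f$. Looking at $\p^qZ_\p/\p^{q+1}Z_\p$, we find $\sigma(f)=\zeta^qf$. Here $\zeta^q\ne1$, as $q$ is a power of $p$. But $\sigma$ fixes the Steinberg point $\m$, so $f\in\m$. Therefore $\p=\sqrt{(f)}\subset\m$.

As $Z_\m$ is regular, $\p Z_\m$ is principal. Hence $\sigma-1$ has rank at most one on $\m/\m^2\cong\g_k$, and by Lemma \ref{tame} the rank is exactly one. Thus $\g_k=\g_k^\sigma\oplus kx$, where $kx$ is the eigenspace of an eigenvalue different from $1$. Since $\sigma$ is a Lie algebra automorphism, $[\g_k^\sigma,x]\subset kx$. So $kx$ is a one-dimensional ideal of $\g_k$, which is impossible.
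\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $p$ be large. Proposition \ref{reduction} gives a Poisson isomorphism $Z^W\cong Z'^{W'}$. Condition (a) of Proposition \ref{local} holds by Lemma \ref{steinberg}, with $\m/\m^2\cong\g_k$. Condition (b) holds by Lemma \ref{reflection}. Condition (c) holds with $\lf'\cong\g'_k$, by the Kac--Radul formula. Hence $\g'_k\cong\g_k$ and $W$ embeds in $W'$. By symmetry $W'$ embeds in $W$, so $W\cong W'$.

An isomorphism between $\g$ and $\g'$ is a solution of a finite system of polynomial equations over $\mathbb Z$. This system is solvable over $\overline{\mathbb F}_p$ for all large $p$. By the Nullstellensatz it is solvable over $\CC$, so $\g\cong\g'$.
\end{proof}

\end{document}
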